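\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CCV}{\textsc{Ccv}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\parity}{parity}

\title{Separating $\CC$ and $\NC$ with Comparator Circuits as Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
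Cook, Filmus and L\^e supported the conjecture that the comparator circuit class $\CC$ is incomparable with $\NC$ by separating the two classes, in both directions, relative to 1-Lipschitz oracles. We show that both separations hold even when the oracle is itself a polynomial-size comparator circuit. In one direction the oracle can be a bare comparator network on $n$ wires, without constants or negations: iterating it with $2^q$ queries takes $\Omega((n/q)^{2/5})$ adaptive rounds. This also answers their question about iterating a single unstructured oracle. In the other direction, oracles built from $O(n)$ comparators and negation gates put a problem of relativized $\NC^2$ outside relativized $\CC$, with a nearly tight size bound.

We also show that the first separation cannot be obtained with an ordinary language oracle unless the oracle is unnecessary: some language $A$ satisfies $\CC(A)\not\subseteq\NC(A)$ if and only if $\CC\not\subseteq\NC$. Finally, we show that bipartite matching is in $\CC$, which answers another of their questions.
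\end{abstract}

\section{Introduction}\label{s:intro}

A comparator gate takes two bits and returns their AND and their OR. A comparator circuit applies a sequence of such gates to a set of wires, each of which starts out holding a constant, an input bit or a negated input bit. A gate overwrites the two wires that it reads, so no intermediate value can be used twice.

Uniform polynomial-size comparator circuits capture Subramanian's class $\CC$~\cite{Sub90,CFL14}. Mayr and Subramanian~\cite{MS92} proved that $\NL\subseteq\CC\subseteq\mathsf{P}$, and that stable marriage and lexicographically first maximal matching are complete for the class, as is the comparator circuit value problem ($\CCV$). They conjectured that $\CC$ and $\NC$ are incomparable.

The main formal evidence for the conjecture is a theorem of Cook, Filmus and L\^e~\cite{CFL14}. They give circuits access to a length-preserving oracle $\alpha$ and prove
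\[
\CC(\alpha)\not\subseteq\NC(\alpha)\qquad\text{and}\qquad\NC^3(\alpha)\not\subseteq\CC(\alpha).
\]
To make the oracle resemble a comparator they require it to be \emph{strictly 1-Lipschitz}, meaning that flipping one input bit flips exactly one output bit. As they point out, the circuit behind the first separation contains no comparator gates, so all of the hardness lies in the oracle. But comparators have much more structure than the Lipschitz property. For example, they are monotone and they preserve the number of ones. The theorem leaves open whether a parallel algorithm could exploit this structure.

\subsection{Our results}

Our main result strengthens both halves of the separation theorem by taking the oracle to be a comparator circuit. A second result shows what happens when the oracle is a language instead.

\subsubsection{Oracle separations}

We call a sequence of comparator gates on $n$ wires a \emph{network}, and a \emph{$\neg$-network} if negation gates are also allowed. Both compute strictly 1-Lipschitz maps from $\bits^n$ to itself. Theorem~\ref{t:main} gives the following.
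\begin{itemize}
\item $\CC(\alpha)\not\subseteq\NC(\alpha)$ even when $\alpha$ is promised to be a polynomial-size network. The separating problem is simply to iterate $\alpha$. With $2^q$ queries this takes $\Omega((n/q)^{2/5})$ rounds.
\item $\NC^2(\alpha)\not\subseteq\CC(\alpha)$ even when $\alpha$ is promised to be a linear-size $\neg$-network. More precisely, for $2\le m\le\log n$, removing fan-out from $m$ layers of oracle calls can require $n^{(1-o(1))(m-1)}$ calls, which nearly matches the trivial upper bound.
\end{itemize}

In the first item, substituting the oracle into the separating circuit produces an ordinary polynomial-size comparator circuit. So the lower bound is about $\CCV$ itself. An algorithm which cuts a comparator circuit into segments, and learns about a segment only by evaluating it, needs polynomially many rounds, even with $2^{n^{0.9}}$ evaluations and unlimited computation in between.

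The oracle used in~\cite{CFL14} receives a stage number as part of its input, and the question of handling the plain iteration of one map is left open there. The first item answers it (Remark~\ref{r:zero}). If each stage may use its own network, our exponent improves from $2/5$ to $2/3$ (Theorem~\ref{t:compose}).

\subsubsection{Language oracles}

All of these oracles have several output bits. For the first separation there is a reason. We show that a polynomial-size comparator circuit with single-output oracle gates can be evaluated in $O(\log n)$ rounds of parallel queries to the oracle and to $\CCV$ (Theorem~\ref{t:language}). It follows that a language oracle can put $\CC$ outside $\NC$ only if $\CC\not\subseteq\NC$ holds with no oracle. It also follows that $\CC(A)\subsetneq\NC^2(A)$ for some language $A$, so a proof of the Mayr--Subramanian conjecture cannot relativize.

\subsubsection{Other results}

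Cook, Filmus and L\^e ask whether bipartite matching belongs to $\CC$, even nonuniformly. We show that it belongs to uniform $\CC$ (Theorem~\ref{t:matching}).

\subsection{Background}

Work on comparator circuits after~\cite{CFL14} has dealt with variants over posets~\cite{KSS18}, monotone lower bounds~\cite{RPRC16}, and superlinear lower bounds~\cite{GR20,CL22}. We know of no earlier strengthening of the separation theorem.

Lower bounds in which each round of queries uncovers one layer of a hidden structure go back at least to Karp, Upfal and Wigderson~\cite{KUW88}. Aehlig, Cook and Nguyen~\cite{ACN} proved such a bound for iterating an arbitrary function. Cook, Filmus and L\^e adapted it to Lipschitz maps by letting the hidden string move a little closer to a known string at every stage, and we keep that plan. Their maps hide information by erasing it: far from the hidden string, the output is zero. A network cannot erase even one bit, and a monotone map must respond to every query that partly overlaps the hidden string. The new ingredients are a network that hides by sorting (Lemma~\ref{l:gadget}) and a sequence of distributions on which it works (Lemma~\ref{l:hide}).

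For the other separation we use their idea of feeding many copies of each answer into the next query, together with the fact that Lipschitz gates cannot multiply flipped bits. For unrestricted oracles, the step from $\NC^3$ to $\NC^2$ already follows from their size bound by a different choice of parameters. What is new here is that the oracle is a small $\neg$-network. Their Gray code argument uses oracles with random truth tables, and we replace it by a count (Lemma~\ref{l:flips}) that also yields our result on language oracles.

Bipartite matching was recently shown to be in catalytic logspace~\cite{AM25} and in $\NC$~\cite{CGGRT26}. Neither class is known to lie in $\CC$. Our algorithm is a discrete form of Kapralov's multi-pass load balancing~\cite{Kap13}. Kavitha~\cite{Kav20} constructs a stable marriage instance whose stable matchings project to maximum matchings, which offers a second route. We have not seen the consequence for $\CC$ drawn from either work.

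\subsubsection*{Paper organization}

Section~\ref{s:prelim} fixes the definitions. Section~\ref{s:sep} proves the two separations. Section~\ref{s:language} treats language oracles, and Section~\ref{s:matching} treats bipartite matching. Section~\ref{s:conclusion} lists the questions that remain.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. For $x,z\in\bits^n$ we write $\|z\|$ for the Hamming weight, $d(x,z)$ for the Hamming distance, and $\langle z,x\rangle$ for the number of positions where both strings are 1. We put $x[j]=x_1+\dots+x_j$ and $\sort(z)=1^{\|z\|}0^{n-\|z\|}$. A map $f$ is \emph{1-Lipschitz} if $d(f(x),f(z))\le d(x,z)$ for all $x,z$.

\subsection{Comparator circuits}

A comparator \emph{from} wire $u$ \emph{to} wire $v$ leaves the AND of the two values on $u$ and the OR on $v$. If $v$ holds 0, this \emph{moves} the value of $u$ to $v$. A network or $\neg$-network has no constant wires and no wire crossings, and every wire is an output. Any list of $k$ wires can be sorted, with the ones first, by at most $k^2$ comparators.

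The problem $\CCV$ asks for the final value of a given wire, given a network and its input. We use the following results.

\begin{fact}[\cite{MS92,CFL14}]\label{f:cfl}
$\CC$ contains $\NL$, and equals the class of relations $\AC^0$-Turing reducible to $\CCV$. The version of $\CCV$ with negation gates is $\AC^0$ many-one reducible to $\CCV$. So is the problem of deciding whether a given vertex on the second side of an ordered bipartite graph is covered by the lexicographically first maximal matching.
\end{fact}

\subsection{Oracle circuits}

We use the model of~\cite{CFL14}. An oracle is a sequence $\alpha$ of maps $\alpha_n\colon\bits^n\to\bits^n$. A \emph{comparator oracle circuit} for inputs of length $n$ has wires initialized with constants and literals. Its gates are comparators, negations, and $\alpha_n$-gates, each of which reads $n$ distinct wires and overwrites them. Polynomial-size families of these circuits define $\CC(\alpha)$.

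A \emph{Boolean oracle circuit} has Boolean gates and oracle gates, with unrestricted fan-out. The \emph{nesting depth} of a gate is the largest number of oracle gates on a path ending at that gate, the gate itself included. The nesting depth of a circuit is the maximum over its gates. The class $\NC^k(\alpha)$ is given by polynomial-size Boolean oracle circuits with Boolean gates of fan-in at most two, depth $O(\log^k n)$, and nesting depth $O(\log^{k-1}n)$. The class $\NC(\alpha)$ is the union over $k$. The lower bounds in Section~\ref{s:sep} apply to nonuniform circuits.

\section{Oracle separations}\label{s:sep}

Throughout this section $n=|X|$, and $\alpha_n^n$ is the $n$th iterate of $\alpha_n$. All implied constants are absolute.

\begin{theorem}\label{t:main}\leavevmode
\begin{itemize}
\item[(i)] Let $R_1(X,\alpha)$ be the first bit of $\alpha_n^n(X)$, a relation in uniform $\CC(\alpha)$. Let $q\ge\log n$ be an integer. Suppose that a Boolean oracle circuit with at most $2^q$ oracle gates computes $R_1$ whenever $\alpha_n$ is a network with $O(n^5)$ gates. Then its nesting depth is $\Omega((n/q)^{2/5})$.
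\item[(ii)] Let $m=m(n)$ be an integer with $2\le m\le\log n$. There is a relation $R_2(X,\alpha)$, computed by a Boolean oracle circuit of depth $m$ with $O(\log^3 n)$ gates, with the following property. A comparator oracle circuit that computes $R_2$ whenever $\alpha_n$ is a $\neg$-network with $O(n)$ gates has at least $n^{(1-o(1))(m-1)}$ oracle gates. On the other hand, $2n^{m-1}$ oracle gates suffice.
\end{itemize}
\end{theorem}

Taking $q=\lceil\log^2n\rceil$ in (i) gives $\CC(\alpha)\not\subseteq\NC(\alpha)$. Taking $m=\lfloor\log n\rfloor$ in (ii) gives a relation in uniform $\NC^2(\alpha)$ outside $\CC(\alpha)$. Since $\neg$-networks are strictly 1-Lipschitz, this contains the separation theorem of~\cite{CFL14}. We cannot replace $\NC^2$ by $\NC^1$, because an $\NC^1(\alpha)$ circuit unfolds into a polynomial-size formula, which is a comparator oracle circuit.

\subsection{Proof of item (i) of Theorem~\ref{t:main}}

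The hard computation passes through hidden strings $x^0,x^1,\dots,x^T$, each slightly closer to being sorted than the one before. Stage $t$ maps $x^{t-1}$ to $x^t$, but it merely sorts any query that was chosen without knowledge of $x^{t-1}$. We begin with a single stage.

\begin{lemma}\label{l:gadget}
Let $x,y\in\bits^w$ have equal weight, with $y_1=1$ and $y_w=0$. There is a network $N_{x,y}$ on $w$ wires with $O(w^5)$ gates such that $N_{x,y}(x)=y$, and
\[
N_{x,y}(z)=\sort(z)\quad\text{whenever}\quad\langle z,x\rangle\le y\bigl[\|z\|\bigr].
\]
\end{lemma}

\begin{proof}
Let $h=\|y\|$. Let $u_1<\dots<u_h$ be the positions of the ones of $y$, and $v_1<\dots<v_{w-h}$ the positions of its zeros. Write $\sigma(a,b)$ for the string whose ones are at $u_1,\dots,u_a$ and $v_1,\dots,v_b$. Fix a permutation $\pi$ of $[w]$ that takes $\{u_1,\dots,u_h\}$ to the positions of the ones of $x$, and call wire $\pi(i)$ \emph{slot} $i$. We first produce the required output in the slots, and then move it to the right wires.

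To \emph{tidy} is to sort the slots $u_1,\dots,u_h$ and, separately, the slots $v_1,\dots,v_{w-h}$. A \emph{pass} goes through all pairs $(k,l)$ with $u_k<v_l$. For each pair it applies a comparator from slot $v_l$ to slot $u_k$, and then tidies. The network tidies once and then makes $w$ passes, using $O(w^5)$ gates.

Fix an input $z$, and put $j=\|z\|$ and $a^*=y[j]$. Note that $\sort(z)=\sigma(a^*,j-a^*)$. After each tidying the slots hold $\sigma(a,j-a)$ for some $a$, and the first time $a=\langle z,x\rangle$. The step for $(k,l)$ increases $a$ by one if
\begin{equation}\label{e:active}
k>a\quad\text{and}\quad l\le j-a,
\end{equation}
and otherwise changes nothing.

If $a\ge a^*$, then \eqref{e:active} would give $u_k>j\ge v_l$, so it fails for every pair in a pass. If $a<a^*$, then $u_{a+1}\le j<v_{j-a}$. Thus the pair $(a+1,j-a)$ occurs in every pass, and a pass cannot leave $a$ unchanged. After $w$ passes, therefore,
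\[
a=\max\bigl(\langle z,x\rangle,\,a^*\bigr).
\]
If $\langle z,x\rangle\le a^*$ the slots now hold $\sort(z)$. If $z=x$ they hold $\sigma(h,0)=y$.

It remains to bring the value in slot $i$ to wire $i$ for every $i$. On all inputs, the final value in slot $u_k$ is at least that in slot $u_{k+1}$, and likewise for $v_l$ and $v_{l+1}$. Also the value in slot $u_1=1$ is at least that in slot $v_{w-h}=w$, since otherwise \eqref{e:active} would hold for the pair $(1,w-h)$ although $a\ge a^*$. These pairs of slots form a spanning tree on $[w]$. When one wire is at least another on all inputs, a comparator from the first to the second exchanges their values. So one gate exchanges the values belonging to two adjacent slots of the tree, wherever those values currently are. Every permutation is a product of at most $w^2$ transpositions along the edges of a spanning tree, so $w^2$ further gates finish the network.
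\end{proof}

The next step is to choose the hidden strings so that the condition of Lemma~\ref{l:gadget} almost always holds. The overlap of a query with a uniformly random string fluctuates by about $\sqrt w$. We reduce this to about $w^{1/3}$ by letting the density of ones fall steadily from left to right.

\begin{definition}\label{d:dist}
For positive integers $\tau$ and $q$, put
\[
L=12\tau,\qquad T=3\tau^2,\qquad w=(L/2+1)\,qL^2\le1008\,q\tau^3 .
\]
Divide $[w]$ into \emph{cells} of $L$ consecutive positions. Going from left to right, assign each of the \emph{quotas} $3L/4,\ 3L/4-1,\dots,L/4$ to $qL$ consecutive cells.

For $0\le t\le T$, the distribution $\DD_t$ on $\bits^w$ fills the first $12qt$ cells with ones and the last $12qt$ cells with zeros. These cells are \emph{frozen}. Every other cell independently receives a uniformly random string whose weight is the quota of the cell.
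\end{definition}

The quotas of the $i$th cell from the left and the $i$th cell from the right sum to $L$. Hence every string in the support of $\DD_t$ has weight $w/2$. Exactly $qL^2/4=12qT$ cells have quota above $L/2$, so the cells with quota $L/2$ are never frozen. Fix a position $i^*$ in one of them. Under $\DD_T$, the bit in position $i^*$ is unbiased.

We need Hoeffding's bound for sampling without replacement~\cite{Hoe63}. If $H$ counts the ones in $k$ fixed positions of a uniformly random string of given length and weight, then
\begin{equation}\label{e:hoeffding}
\EE\,e^{\lambda(H-\EE H)}\le e^{\lambda^2k/8}\qquad\text{for all real }\lambda .
\end{equation}

\begin{lemma}\label{l:hide}
Fix $0\le t<T$ and $z\in\bits^w$, and draw $x$ from $\DD_t$. With probability at least $1-e^{-8q}$, every $y$ in the support of $\DD_{t+1}$ satisfies $\langle z,x\rangle\le y\bigl[\|z\|\bigr]$.
\end{lemma}

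\begin{proof}
Put $j=\|z\|$ and $J=12q(t+1)L$. If $j\le J$ then $y[j]=j$, and if $j\ge w-J$ then $y[j]=w/2$. In both cases the inequality always holds. So assume $J<j<w-J$.

Let $p_i=\Pr[x_i=1]$ and $\mu=p_1+\dots+p_j$. The $p_i$ are nonincreasing multiples of $1/L$, and they take a constant value $p_C$ on each cell $C$. Compare $y[j]$ with $\mu$. Each of the $12q$ cells on the left that is frozen in $\DD_{t+1}$ but not in $\DD_t$ contributes at least $L/4$ more to $y[j]$ than to $\mu$. All other cells contained in $[j]$ contribute equally to both. At most one cell lies partly in $[j]$, and it contributes at most $L$ to $\mu$. Therefore
\[
y[j]\ge\mu+3qL-L\ge\mu+2qL,
\]
and it suffices to bound the probability that $\langle z,x\rangle-\mu\ge2qL$.

Let $\theta=p_j$, which lies in $[1/4,3/4]$. Since $z$ has $j$ ones and the $p_i$ are nonincreasing,
\[
\langle z,x\rangle-\mu=\sum_{i:\,z_i=1}(x_i-\theta)-\sum_{i:\,p_i>\theta}(p_i-\theta).
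\]
In every cell the sum of the $x_i$ equals the sum of the $p_i$. So the right-hand side is $\sum_CY_C$, where
\[
Y_C=\begin{cases}
\sum_{i\in C,\ z_i=0}(\theta-x_i)&\text{if }p_C>\theta,\\[1mm]
\sum_{i\in C,\ z_i=1}(x_i-\theta)&\text{if }p_C\le\theta.
\end{cases}
\]
The $Y_C$ are independent. If $Y_C$ has $k$ terms, then its mean is $-k|p_C-\theta|$. Taking $\lambda=8/L$ and using \eqref{e:hoeffding},
\[
\EE\,e^{\lambda Y_C}\le\exp\Bigl(\frac{8k}{L}\Bigl(\frac1L-|p_C-\theta|\Bigr)\Bigr).
\]
This is at most 1 when $p_C\ne\theta$. It is at most $e^{8/L}$ for each of the at most $qL$ cells with $p_C=\theta$. By Markov's inequality,
\[
\Pr\Bigl[\sum_CY_C\ge2qL\Bigr]\le e^{8q}\,e^{-2qL\lambda}=e^{-8q}.\qedhere
\]
\end{proof}

Fix a string $x^0$ in the support of $\DD_0$. For $t\in[T]$, draw $x^t$ independently from $\DD_t$, and let $f_t=N_{x^{t-1},x^t}$. This is well defined because $x^t$ begins with 1 and ends with 0. Then
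\[
f_T(\cdots f_2(f_1(x^0))\cdots)=x^T,\qquad\text{where }T=\Omega\bigl((w/q)^{2/3}\bigr).
\]

\begin{theorem}\label{t:compose}
Let $C$ be a Boolean oracle circuit with at most $S$ oracle gates, each computing one of $f_1,\dots,f_T$, and with nesting depth less than $T$. On input $x^0$, the circuit outputs bit $i^*$ of $x^T$ with probability at most $1/2+Se^{-8q}$.
\end{theorem}

\begin{proof}
In this proof, nesting depths always refer to $C$. Form $C'$ by replacing each $f_t$-gate of nesting depth less than $t$ with a gate computing $\sort$. The network $f_t$ depends only on $x^{t-1}$ and $x^t$. So by induction on $r$, the value in $C'$ of every gate of nesting depth at most $r$ is a function of $x^0,\dots,x^r$.

Consider a replaced $f_t$-gate of nesting depth $r$, where $1\le r<t$. Its input $z$ in $C'$ is a function of $x^0,\dots,x^{r-1}$, and so is independent of $x^{t-1}$. Lemmas~\ref{l:gadget} and~\ref{l:hide} show that $f_t(z)=\sort(z)$ except with probability $e^{-8q}$. If no replaced gate is exceptional, then $C$ and $C'$ agree at every gate, by induction in topological order.

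Thus the two outputs differ with probability at most $Se^{-8q}$. The output of $C'$ is a function of $x^0,\dots,x^{T-1}$, so it equals bit $i^*$ of $x^T$ with probability exactly $1/2$.
\end{proof}

The last step is to pack the $T$ stages into one network.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The relation $R_1$ is computed by $n$ oracle gates in series. For the lower bound, let $\tau$ be the largest integer with $4032\,q\tau^5\le n$. If $\tau=0$ then $n/q$ is bounded, and it is enough that $R_1$ depends on the oracle for $n\ge2$. Otherwise use Definition~\ref{d:dist}, and note that $(T+1)w\le n$ and $T=\Omega((n/q)^{2/5})$.

Choose disjoint blocks $B_0,\dots,B_T$ of $w$ wires each, in such a way that position $i^*$ of $B_T$ is wire 1. The network $\alpha_n$ first applies $f_t$ to $B_{t-1}$ for every $t\in[T]$. Then, for $t=T,T-1,\dots,1$ in this order, it applies a comparator from each wire of $B_{t-1}$ to the corresponding wire of $B_t$. It has $O(n^5)$ gates.

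Let $X$ hold $x^0$ in $B_0$ and zeros elsewhere. Networks fix the all-zero string. Hence for $t\le T$, the string $\alpha_n^t(X)$ holds $x^t$ in $B_t$ and zeros elsewhere, and $\alpha_n^T(X)$ is a fixed point of $\alpha_n$. So $R_1(X,\alpha)$ is bit $i^*$ of $x^T$.

An $\alpha_n$-gate can be simulated by parallel gates $f_1,\dots,f_T$ followed by Boolean gates. This preserves the nesting depth, and gives at most $T2^q\le4^q$ oracle gates in all. If the nesting depth were less than $T$, then by Theorem~\ref{t:compose} the circuit would be correct on $X$ with probability at most $1/2+4^qe^{-8q}<1$.
\end{proof}

\begin{remark}\label{r:zero}
The question in~\cite{CFL14} concerns the orbit of $0^n$ under a single 1-Lipschitz map. Our proof uses one fixed input $X$. The map $\beta(z)=\alpha_n(z\oplus X)\oplus X$ is a $\neg$-network, and $\beta^n(0^n)=\alpha_n^n(X)\oplus X$. So the same lower bound holds for the first bit of $\beta^n(0^n)$, where $\beta$ is strictly 1-Lipschitz.
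\end{remark}

\subsection{Proof of item (ii) of Theorem~\ref{t:main}}

We compare two runs of one circuit and count the wires on which they differ. A gate with few useful outputs destroys such differences, and new ones can appear only where the two oracles disagree.

\begin{lemma}\label{l:flips}
Consider two runs of a comparator oracle circuit on the same input. Suppose that oracle gate $g$ computes $F_g$ on input $z_g$ in the first run, and $F'_g$ on input $z'_g$ in the second. Suppose that each $F'_g$ is 1-Lipschitz, and that all outputs of $F_g$ and $F'_g$ after the first $b$ are always zero. Let $E=\{g:F_g(z_g)\ne F'_g(z_g)\}$. Then
\[
\sum_g\max\bigl(d(z_g,z'_g)-b,\ 0\bigr)\le b\,|E|.
\]
If $E$ is empty then the two runs coincide. The same holds if the circuit has further 1-Lipschitz gates that are identical in the two runs.
\end{lemma}

\begin{proof}
Follow the number of wires on which the runs differ. It starts at zero, it is never negative, and only the gates $g$ can increase it. Put $\delta=d(z_g,z'_g)$. If $g\notin E$, the outputs of $g$ in the two runs are $F'_g(z_g)$ and $F'_g(z'_g)$, which differ in at most $\min(\delta,b)$ places. So the number falls by at least $\max(\delta-b,0)$. If $g\in E$, it falls by at least $\delta-b\ge\max(\delta-b,0)-b$. Summing over $g$ gives the inequality. If $E$ is empty, no gate increases the number, so it stays zero.
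\end{proof}

Let $n$ be large, let $\ell=\lceil\log n\rceil^2$, and let $D$ be the largest integer with $m\ell(D\ell+1)\le n$. Then $D=\Omega(n/\log^5n)$. Choose disjoint blocks of $D\ell+1$ positions in $[n]$, one for each $(k,i)\in[m]\times[\ell]$. For $s\in\bits^\ell$, let $\key(s)$ consist of a 1 followed by $D$ copies of each bit of $s$.

\begin{definition}\label{d:R2}
Let $s^0=0^\ell$. For $(k,i)\in[m]\times[\ell]$, let $s^k_i$ be the first bit of $\alpha_n(z)$, where $z$ holds $\key(s^{k-1})$ in block $(k,i)$ and zeros elsewhere. Put $R_2(X,\alpha)=s^m_1$.
\end{definition}

This is a circuit of depth $m$ with $m\ell$ oracle gates. Unfolding it into a formula gives a comparator oracle circuit with at most $1+n+\dots+n^{m-1}\le2n^{m-1}$ oracle gates.

For the lower bound, choose $s^1,\dots,s^m\in\bits^\ell$ independently and uniformly. Say that $z$ \emph{hits} block $(k,i)$ if it holds $\key(s^{k-1})$ there. Let $A(z)=1$ if and only if $z$ hits some block $(k,i)$ with $s^k_i=1$, and put
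\begin{equation}\label{e:alpha}
\alpha_n(z)=\bigl(A(z),\ A(z)\oplus\parity(z),\ 0,\dots,0\bigr).
\end{equation}
An all-zero block is never hit, so Definition~\ref{d:R2} recovers exactly the chosen strings $s^1,\dots,s^m$.

\begin{lemma}\label{l:small}
The map \eqref{e:alpha} is computed by a $\neg$-network with $O(n)$ gates.
\end{lemma}

\begin{proof}
The function $A$ is an OR of ANDs of literals in which no variable occurs twice. So $O(n)$ comparators and negations leave $A(z)$ on one wire. Comparators preserve the parity of the wires and negations flip it. Hence the parity of the other $n-1$ wires is $A(z)\oplus\parity(z)$, up to a known constant.

Given two wires $u$ and $v$, apply a comparator from $u$ to $v$, negate $u$, apply the comparator again, and negate $v$. This leaves the XOR of the two values on $u$ and 0 on $v$. Use it to collect the parity of the $n-1$ wires on one of them, and negate the result if necessary. All but two wires now hold 0, so comparators can move the two values to wires 1 and 2. If $A$ has no terms, simply collect the parity of all $n$ wires on wire 2.
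\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Take a comparator oracle circuit with $S<((D-4)/4)^{m-1}$ oracle gates, and fix its input. We show that it computes $s^m_1$ with probability at most $1/2+o(1)$. By Lemma~\ref{l:small} this proves the theorem.

For $0\le k\le m$, define $\alpha^{(k)}$ as in \eqref{e:alpha}, but let $A$ ignore all blocks $(k',i)$ with $k'>k$. This map is 1-Lipschitz and depends only on $s^1,\dots,s^k$. Let \emph{run $k$} be the run of the circuit with oracle $\alpha^{(k)}$, so that run $m$ is the true run. Let $E_k$ be the set of oracle gates whose input in the true run hits some block $(k',i)$ with $k'>k$. At every other oracle gate, $\alpha_n$ and $\alpha^{(k)}$ agree on the true input.

Call the random choice \emph{good} if the following holds for all $0\le k\le m-2$, all oracle gates $g$, and all blocks $(k',i)$ with $k'\ge k+2$: in run $k$, block $(k',i)$ of the input to $g$ has distance at least $D/2$ from $\key(s^{k'-1})$. Run $k$ is independent of $s^{k'-1}$. Distinct keys are at distance at least $D$, so a string is closer than $D/2$ to at most one key. Using $S\le n^{m-1}\le2^\ell/n$, the choice fails to be good with probability at most
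\[
Sm^2\ell\,2^{-\ell}\le m^2\ell/n=o(1).
\]

Suppose the choice is good, and let $k\le m-2$. At every gate in $E_{k+1}$, the inputs in the true run and in run $k$ have distance at least $D/2$. Lemma~\ref{l:flips} with $b=2$ gives
\[
(D/2-2)\,|E_{k+1}|\le2\,|E_k|.
\]
Hence $|E_{m-1}|\le S\,(4/(D-4))^{m-1}<1$, and the true run coincides with run $m-1$. The output of run $m-1$ is independent of $s^m$, so it equals $s^m_1$ with probability $1/2$.
\end{proof}

\section{Language oracles}\label{s:language}

For a language $A$, an \emph{$A$-gate} may have any number of inputs, and it maps $z$ to $(A(z),0,\dots,0)$. Such gates are always 1-Lipschitz. They define classes $\CC(A)$ and $\NC^k(A)$ as before. In this section the classes are log-space uniform.

\begin{theorem}\label{t:language}
Let $C$ be a comparator oracle circuit with $A$-gates, having $S$ wires and gates in total. From $C$ one can construct in log space a Boolean oracle circuit with $A$-gates and $\CCV$-gates that agrees with $C$ for every language $A$. It has size $S^{O(1)}$, depth $O(\log^2S)$, and nesting depth $O(\log S)$.
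\end{theorem}

\begin{proof}
Fix the input, and let $z_g$ be the input to oracle gate $g$ in the true run. A \emph{guess} $H$ assigns a Boolean function $H_g$ to each oracle gate. The \emph{run of $H$} is the run in which $g$ uses $H_g$ in place of $A$. Let $E(H)=\{g:H_g(z_g)\ne A(z_g)\}$.

\medskip\noindent\textbf{Halving the errors.}
Let $c_g$ be the input to $g$ in the run of $H$. Define two new guesses $H^0$ and $H^1$ by
\[
H^\rho_g(z)=\begin{cases}A(z)&\text{if }d(z,c_g)\le1,\\ \rho&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{l:flips} with $b=1$, at most $|E(H)|$ gates satisfy $d(z_g,c_g)\ge2$. The sets $E(H^0)$ and $E(H^1)$ contain only such gates, and they are disjoint. So one of them has size at most $|E(H)|/2$.

Start with the guess in which every $H_g$ is zero, and build the binary tree of guesses to depth $\lfloor\log S\rfloor+1$. It has $O(S)$ nodes, and some leaf has $E(H)=\emptyset$. The run of that leaf is the true run, so it passes the test that $H_g(c_g)=A(c_g)$ for all $g$. Conversely, the run of any guess that passes this test is the true run, by induction over the gates. So $C$ outputs 1 exactly when the run of some leaf passes the test and outputs 1.

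\medskip\noindent\textbf{Computing the runs.}
Suppose the run of $H$ is known. One layer of $A$-gates gives $A(c_g)$ and all the values $A(c_g\oplus e_i)$, where $e_i$ is the $i$th unit vector. We use them to implement $H^\rho_g$ with comparators and negations.

Let $g$ have $k$ inputs, and take two lists $P$ and $Q$ of $k+1$ fresh wires holding 0. Negate the inputs of $g$ at which $c_g$ is 1. Move input $i$ to $P_i$ if $A(c_g\oplus e_i)=A(c_g)$, and to $Q_i$ otherwise. The $k$ input wires now hold 0. After both lists are sorted,
\[
H^\rho_g(z)\oplus A(c_g)=\begin{cases}Q_1\wedge\neg Q_2\wedge\neg P_1&\text{if }\rho=A(c_g),\\ Q_1\vee P_2&\text{otherwise.}\end{cases}
\]
Both formulas read each wire at most once. So a constant number of further gates compute $H^\rho_g(z)$ and move it to the first input wire.

This construction has a fixed layout, in which each gate is present or absent according to a constant number of known bits. So every wire value in the run of $H^\rho$ is the answer to an instance of $\CCV$ with negations that can be written down in $\AC^0$. By Fact~\ref{f:cfl}, all these values can be found by parallel $\CCV$-gates. Each level of the tree, and the final test, therefore costs polynomial size, depth $O(\log S)$, and $O(1)$ layers of oracle gates. The circuit is a binary tree of such modules, and its description is computable in log space.
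\end{proof}

\begin{corollary}\label{c:language}\leavevmode
\begin{itemize}
\item[(a)] There is a language $A$ with $\CC(A)\not\subseteq\NC(A)$ if and only if $\CC\not\subseteq\NC$.
\item[(b)] There is a language $A$ with $\CC(A)\subsetneq\NC^2(A)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $\CC\not\subseteq\NC$, take $A=\emptyset$. If $\CC\subseteq\NC$, replace the $\CCV$-gates in Theorem~\ref{t:language} by $\NC$ circuits.

(b) On odd lengths let $A$ be a padded version of $\CCV$. Then Theorem~\ref{t:language} gives $\CC(A)\subseteq\NC^2(A)$, whatever $A$ is on even lengths. Let $R_2$ be as in Definition~\ref{d:R2} with $m=\lfloor\log n\rfloor$, so that it lies in $\NC^2(A)$.

The proof of its lower bound is unchanged if we replace the second output in \eqref{e:alpha} by 0. By the last sentence of Lemma~\ref{l:flips}, it is also unchanged if the circuit has fixed $A$-gates of lengths other than $n$. Now enumerate the uniform polynomial-size families of comparator oracle circuits. For each family, take a large even $n$ on which $A$ is not yet defined. Fix $A$ on all other lengths used by the $n$th circuit, and then choose $A$ on length $n$ so that this circuit computes $R_2$ incorrectly. For the resulting language, $R_2\notin\CC(A)$.
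\end{proof}

\section{Bipartite matching is in $\CC$}\label{s:matching}

Let $G=(U,V,E)$ be a bipartite graph with at most $n$ vertices on each side, and let $\nu$ be the size of a maximum matching. Its \emph{blow-up} $G_K$ has sides $[K]\times U$ and $[K]\times V$, with $(j,u)$ adjacent to $(t,v)$ whenever $uv\in E$. Order both sides lexicographically. Let $M$ be the lexicographically first maximal matching of $G_K$. That is, each vertex of $[K]\times U$ in turn is matched to its first available neighbor, if it has one.

The following lemma is a discrete counterpart of Kapralov's bound~\cite{Kap13} for fractional load balancing in $K$ passes.

\begin{lemma}\label{l:blowup}
$\nu\bigl(K-\sqrt{K/2}\bigr)\le|M|\le\nu K$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem $G$ has a vertex cover of size $\nu$. Its copies cover $G_K$, which gives the upper bound.

For $0\le j,t\le K$, let $F(j,t)$ be the number of edges of $M$ between $[j]\times U$ and $[t]\times V$. Let $j,t\ge1$, and let $uv$ be an edge of a fixed maximum matching of $G$. Consider the moment when $(j,u)$ is processed. If $(t,v)$ is no longer available, then it is matched into $[j]\times U$. This happens for at most $F(j,t)-F(j,t-1)$ of the $\nu$ edges. Otherwise $(j,u)$ gets matched into $[t]\times V$, which happens for at most $F(j,t)-F(j-1,t)$ of them. Hence
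\begin{equation}\label{e:rec}
2F(j,t)\ge\nu+F(j-1,t)+F(j,t-1).
\end{equation}

Writing $\sigma=j+t$ and $\delta=j-t$, we claim that $2F(j,t)\ge\nu\bigl(\sigma-\sqrt{\delta^2+\sigma}\bigr)$. If $j=0$ or $t=0$, the right-hand side is at most 0. Otherwise \eqref{e:rec}, induction on $\sigma$, and concavity of the square root give
\[
2F(j,t)\ge\nu\sigma-\frac\nu2\Bigl(\sqrt{(\delta-1)^2+\sigma-1}+\sqrt{(\delta+1)^2+\sigma-1}\Bigr)\ge\nu\bigl(\sigma-\sqrt{\delta^2+\sigma}\bigr).
\]
The case $j=t=K$ is the lower bound.
\end{proof}

\begin{theorem}\label{t:matching}
The problem of deciding whether a bipartite graph has a matching of a given size is in $\CC$.
\end{theorem}

\begin{proof}
Take $K=n^2$. Then $\nu\sqrt{K/2}<K$, so Lemma~\ref{l:blowup} shows that $\nu\ge k$ if and only if $|M|>(k-1)K$. The graph $G_K$ is computable in $\AC^0$. By Fact~\ref{f:cfl}, one layer of $\CCV$-gates determines which vertices of $[K]\times V$ are covered by $M$. Comparing their number with $(k-1)K$ is a problem in $\NL\subseteq\CC$. This is an $\AC^0$-Turing reduction to $\CCV$, so the problem is in $\CC$.
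\end{proof}

\section{Conclusion}\label{s:conclusion}

We do not know the exact number of rounds needed to evaluate a composition of networks on $w$ wires with polynomially many queries. Theorem~\ref{t:compose} gives $\Omega((w/\log w)^{2/3})$. For an upper bound, start from the all-zero run and raise the ones of the input one at a time. Each change alters the input of every stage in exactly one position, so querying all neighbors of the current inputs determines the new run. Thus $w$ rounds suffice, and the true exponent lies between $2/3$ and $1$.

The oracles in item (ii) of Theorem~\ref{t:main} use negation gates, and we have not been able to remove them. Our proof needs an oracle gate to destroy most of the differences that reach it. A network destroys none when one of the two inputs is all zeros, so a different argument seems necessary.

Among the other problems raised in~\cite{CFL14}, it remains open whether $\CC$ contains matching in general graphs, matrix powering over $GF(2)$, or the context-free languages.

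\begin{thebibliography}{99}

\bibitem{ACN} K.~Aehlig, S.~Cook and P.~Nguyen. Relativizing small complexity classes and their theories. In \emph{CSL}, 2007.

\bibitem{AM25} A.~Agarwala and I.~Mertz. Bipartite matching is in catalytic logspace. In \emph{FOCS}, 2025. arXiv:2504.09991.

\bibitem{CL22} B.~P. Cavalar and Z.~Lu. Algorithms and lower bounds for comparator circuits from shrinkage. In \emph{ITCS}, 2022. arXiv:2111.14974.

\bibitem{CGGRT26} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and T.~Thierauf. Bipartite matching is in NC. \emph{Electronic Colloquium on Computational Complexity}, 2026.

\bibitem{CFL14} S.~A. Cook, Y.~Filmus and D.~T.~M. L\^e. The complexity of the comparator circuit value problem. \emph{ACM Transactions on Computation Theory} 6, 2014. arXiv:1208.2721.

\bibitem{GR20} A.~G\'al and R.~Robere. Lower bounds for (non-monotone) comparator circuits. In \emph{ITCS}, 2020.

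\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58:13--30, 1963.

\bibitem{Kap13} M.~Kapralov. Better bounds for matchings in the streaming model. In \emph{SODA}, 2013. arXiv:1206.2269.

\bibitem{KUW88} R.~M. Karp, E.~Upfal and A.~Wigderson. The complexity of parallel search. \emph{Journal of Computer and System Sciences} 36:225--253, 1988.

\bibitem{Kav20} T.~Kavitha. Maximum matchings and popularity. arXiv:2011.03434.

\bibitem{KSS18} B.~Komarath, J.~Sarma and K.~S. Sunil. Comparator circuits over finite bounded posets. \emph{Information and Computation}, 2018. arXiv:1503.00275.

\bibitem{MS92} E.~W. Mayr and A.~Subramanian. The complexity of circuit value and network stability. \emph{Journal of Computer and System Sciences} 44:302--323, 1992.

\bibitem{RPRC16} R.~Robere, T.~Pitassi, B.~Rossman and S.~A. Cook. Exponential lower bounds for monotone span programs. In \emph{FOCS}, 2016.

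\bibitem{Sub90} A.~Subramanian. \emph{The computational complexity of the circuit value and network stability problems}. PhD thesis, Stanford University, 1990.

\end{thebibliography}

\end{document}
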